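\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\rem}{\mathrm{rem}}

\title{Euclidean Algorithms in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal ring of integers is Euclidean if its units surject onto
enough residue fields, but the algorithm behind this criterion has
remainders of exponential length. This paper shows that, under the same
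hypothesis, there is a Euclidean function for which the function, the
division step, and the whole of Euclid's algorithm can be computed in
deterministic polynomial time. The proof combines the large sieve with
Berend's theorem on commuting endomorphisms of tori. Given the extended
Riemann hypothesis, the conclusion holds for every Euclidean ring of
integers.
\end{abstract}

\section{Introduction}
A Euclidean function on a domain proves that the domain is principal,
and it also gives a way of computing greatest common divisors. For rings
of integers, the existence of such a function is governed by the
following theorem.

\begin{theorem}[Weinberger \cite{We}; see also \cite{Le}]\label{weinberger}
Suppose that $K$ is a number field, that $\OK$ is a principal ideal
domain, and that $\OK^\times$ is infinite. Under the extended Riemann
hypothesis, the primes $\p$ with
$\OK^\times\twoheadrightarrow(\OK/\p)^\times$ have positive density, and
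$\OK$ is Euclidean.
\end{theorem}

Harper \cite{Ha} showed that the Euclidean property already follows from
the growth condition
\begin{equation}\label{growth}
\left|\left\{\p : \Nm(\p)\le x,\
\OK^\times\twoheadrightarrow(\OK/\p)^\times\right\}\right|
\gg \frac{x}{\log^2x}\qquad(x\to\infty),
\end{equation}
and Graves \cite{Gr} extended his criterion to Euclidean ideals. Harper
and Murty \cite{HM} applied it unconditionally to Galois fields of unit
rank at least four, and Grobner \cite{Gro} has recently treated the
totally real abelian fields. Proofs of the extended Riemann hypothesis
itself were announced late in 2026; see \cite{Liu} and the references
there.

These results do not give efficient algorithms. Suppose that the units
surject onto $(\OK/\beta)^\times$, where $\beta$ is prime. For Motzkin's
minimal function \cite{Mo}, every non-zero remainder on division by
$\beta$ has to be a unit. If the unit rank is $r$, only $O(T^r)$ units
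have at most $T$ digits. Some remainder therefore has
$\gg\Nm(\beta)^{1/r}$ digits, and it cannot even be written down in
polynomial time.

We will show that a different Euclidean function avoids this problem.
Elements of $\OK$ are written in binary with respect to a fixed integral
basis. The \emph{length} $\ell(\beta)$ is the number of binary digits in
the coordinate of $\beta$ of largest absolute value.

\begin{theorem}\label{main}
Suppose that $\OK$ is a principal ideal domain, that $\OK^\times$ is
infinite, and that \eqref{growth} holds. There exist a function
$\psi:\OK\to\N$, vanishing only at $0$, and a map
$\rem:\OK\times(\OK\setminus\{0\})\to\OK$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $\rem(\alpha,\beta)\equiv\alpha\pmod\beta$ and
$\psi(\rem(\alpha,\beta))<\psi(\beta)$.
\item Both $\psi$ and $\rem$ can be computed in deterministic polynomial
time.
\item If $n=\ell(\alpha)+\ell(\beta)$, then the sequence
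\[
\rho_{-1}=\alpha,\qquad \rho_0=\beta,\qquad
\rho_{i+1}=\rem(\rho_{i-1},\rho_i)
\]
reaches $0$ after $O(n)$ divisions. All of its terms, except possibly
the last three non-zero ones, have length $O(n)$, and the whole sequence
is computed in time polynomial in $n$.
\end{enumerate}
\end{theorem}

\begin{coro}
Under the extended Riemann hypothesis, every ring of integers that is
Euclidean has a Euclidean algorithm satisfying {\upshape(i)--(iii)}.
\end{coro}
\begin{proof}
If there are infinitely many units, we apply Theorems \ref{weinberger}
and \ref{main}. Otherwise the ring is $\Z$ or one of the five
norm-Euclidean imaginary quadratic rings \cite{Mo}, where rounding to a
nearest integer reduces the norm by a constant factor.
\end{proof}

Efficient division is available when the norm is itself a Euclidean
function (see, for example, \cite{Mor}), and some further fields have
been handled by changing the norm at a prime \cite{Cl,CL}. For non-CM
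fields of unit rank at least two, Cerri \cite{Ce} proved that the norm
fails at only finitely many points of $K/\OK$, which removes much of the
difficulty. There is no such finiteness theorem in unit rank one, and by
Davenport \cite{Da} only finitely many real quadratic fields are
norm-Euclidean. Our argument treats all fields alike. Greatest common
divisors can also be found quickly by other methods \cite{KR,Wi}, but
those methods do not yield a Euclidean function.

Our function is close to a multiple of
$2\log\Nm(\beta)-\log\ell(\beta)$, so a remainder may have a larger norm
than the divisor if it is also longer. Unless $\ell(\beta)\ge\Nm(\beta)$,
the value $\psi(\beta)$ depends only on the norm and the length of
$\beta$. When $\ell(\beta)\ge\Nm(\beta)$, there is enough time to run an
algorithm of Weinberger's type. The main difficulty is to stop the
lengths from growing geometrically during Euclid's algorithm. We do this
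by arranging the divisions in pairs, in such a way that the second
division of each pair restores the length and lowers the norm.

The field $K$ is fixed throughout. All constants, including the degrees
of the polynomial time bounds, may depend on it, and we do not make them
explicit. The function $\psi$ takes different values on associates.
Whether it can always be chosen to depend only on the ideal $(\beta)$ is
left open.

\section{Lengths and Units}

\textbf{Notation:} From now on $K$ satisfies the hypotheses of Theorem
\ref{main}. We write $d=[K:\Q]$, so that $d\ge2$, and $\lg=\log_2$. The
letter $\sigma$ runs over the $d$ embeddings of $K$ in $\mathbb{C}$. For
$x\in K_\R=K\otimes_\Q\R$, we put
\[
|x|=\max_\sigma|\sigma x|,\qquad \Nm(x)=\prod_\sigma|\sigma x|,\qquad
\|x\|=\min_{\gamma\in\OK}|x-\gamma|.
\]
The \emph{denominator} of $x\in K$ is the ideal
$\{\gamma\in\OK:\gamma x\in\OK\}$. For non-zero $\beta\in\OK$, we put
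$\lambda(\beta)=\lg(2\,\Nm(\beta))$.

For non-zero $\beta\in\OK$ we have $\ell(\beta)=\lg|\beta|+O(1)$. Hence
there is a constant $c_0$ such that, for non-zero $\beta,\beta'\in\OK$,
\begin{equation}\label{lengths}
1\le\lambda(\beta)\le c_0\,\ell(\beta),\qquad
|\ell(\beta')-\ell(\beta)|\le
\max_\sigma\bigl|\lg|\sigma(\beta'/\beta)|\bigr|+c_0 .
\end{equation}

We will use several consequences of Dirichlet's unit theorem. If $u$ is
a root of unity times a product of fundamental units with exponents
$a_1,\dots,a_r$, then $\ell(u)\asymp1+\max|a_i|$. It follows that
$\ell(u^{-1})\ll\ell(u)$, and that the units of length at most $T$ can
be listed in time polynomial in $T$. Every non-zero ideal $\fb$ has a
generator $\beta$ with $|\beta|\ll\Nm(\fb)^{1/d}$, which we call a
\emph{small} generator. Finally, for each $\sigma$ we can fix a unit
$\varepsilon_\sigma$ with $|\sigma\varepsilon_\sigma|\ge2$. We let
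$\varepsilon$ denote one of these units, and we put
\[
\tau=\frac1{2\max_\sigma|\varepsilon_\sigma|}.
\]
Arithmetic in $K$, the computation of denominators, and the comparison
of $|x|$ with a rational number all take polynomial time.

\begin{lemm}\label{target}
If $\beta\in\OK$ is non-zero and $t\ge\ell(\beta)$, then there is a unit
$u$ such that $\ell(u)\ll t$ and $\ell(\beta/u)=t+O(1)$.
\end{lemm}
\begin{proof}
The sequence $\ell(\varepsilon^i\beta)$, $i\ge0$, starts at or below $t$
and has bounded steps by \eqref{lengths}. Since $\Nm(\beta)\ge1$, every
conjugate of $\beta$ has absolute value at least $|\beta|^{1-d}$. Thus
\begin{equation}\label{eventually}
\ell(\varepsilon^i\beta)\ge i-O(\ell(\beta)).
\end{equation}
We take $u=\varepsilon^{-i}$, where $i$ is the first index with
$\ell(\varepsilon^i\beta)\ge t$.
\end{proof}

\begin{lemm}\label{escape}
Suppose that $x\in K\setminus\OK$ and that $\beta x\in\OK$ for some
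non-zero $\beta\in\OK$. There is a unit $u$ such that
$\ell(u)\ll\lambda(\beta)$ and $\|ux\|\ge\tau$.
\end{lemm}
\begin{proof}
If $\|x\|\ge\tau$, we take $u=1$. Otherwise we may subtract an integer
and assume that $|x|<\tau$. As $\beta x$ is a non-zero integer, some
$\sigma$ satisfies $|\sigma x|\ge\Nm(\beta)^{-1/d}$. The least $i$ with
$|\varepsilon_\sigma^ix|\ge\tau$ is therefore at most $\lambda(\beta)$.
Its minimality gives $|\varepsilon_\sigma^ix|<1/2$. Every non-zero
$\gamma\in\OK$ has $|\gamma|\ge1$, so
$\|\varepsilon_\sigma^ix\|=|\varepsilon_\sigma^ix|\ge\tau$.
\end{proof}

\section{Growth Results}

In this section we construct a slow Euclidean algorithm, whose running
time is polynomial in the norm of the divisor. The argument is that of
Harper \cite{Ha} and Graves \cite{Gr}, with Linnik's theorem supplying
bounds for the remainders.

For a non-zero ideal $\fb$, let $G_\fb$ be the quotient of
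$(\OK/\fb)^\times$ by the image of $\OK^\times$. An ideal prime to $\fb$
determines a class in $G_\fb$ through any of its generators, and $G_\fb$
is the ray class group modulo $\fb$. We need the following two results.

\begin{theorem}[The Large Sieve; \cite{Hu}, see also \cite{Ha,Gr}]\label{sieve}
Let $\mathcal{A}$ be a non-empty set of elements $\alpha\in\OK$ with
$|\alpha|\le X^{1/d}$, and let $\omega(\p)$ be the number of residue
classes modulo $\p$ that contain no element of $\mathcal{A}$. For
$Q\ge1$,
\[
\sum_{\Nm(\p)\le Q}\frac{\omega(\p)}{\Nm(\p)}\ll
\frac{Q^2+X}{|\mathcal{A}|}.
\]
\end{theorem}

\begin{theorem}[Linnik's Theorem for Ray Classes; \cite{Ws,TZ}]\label{linnik}
There is a constant $A_0$, depending only on $K$, with the following
property. If $\Nm(\fb)\ge2$ and $x\ge\Nm(\fb)^{A_0}$, then every class
of $G_\fb$ contains at least $x/(\Nm(\fb)^{A_0}\log x)$ prime ideals of
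norm at most $x$.
\end{theorem}

\begin{defi}
Let $B_1$ be the set of primes $\p$ such that $G_\p$ is trivial. Let
$B_2$ be the set of primes $\p$ such that every class of $G_\p$ contains
a prime of $B_1$ of norm at most $\Nm(\p)^2$. We put
\[
\theta(\p)=
\begin{cases}
3&\text{if }\p\in B_1,\\
4&\text{if }\p\in B_2\setminus B_1,\\
5&\text{otherwise,}
\end{cases}
\]
and we extend $\theta$ additively to all non-zero ideals. We write
$\theta(\beta)$ for $\theta(\beta\OK)$.
\end{defi}

Note that $\theta(\fb)\le5\lg\Nm(\fb)$.

\begin{lemm}\label{exceptions}
The number of primes of norm at most $x$ that are not in $B_2$ is
$O(x^{3/4})$.
\end{lemm}
\begin{proof}
It suffices to count such primes with $x<\Nm(\p)\le2x$, for large $x$.
Let $f(\p)$ be the size of the image of $\OK^\times$ modulo $\p$. A
prime with $f(\p)\le y$ divides $\prod_{i\le y}(\varepsilon^i-1)$, so
there are $O(y^2)$ such primes. This is the simplest case of the
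Gupta--Murty bound \cite{GM}.

Let $\mathcal{A}$ consist of one small generator for each prime of $B_1$
of norm at most $x^2$. By \eqref{growth}, we have
$|\mathcal{A}|\gg x^2/\log^2x$. If $\p\notin B_2$ and $\Nm(\p)>x$, then
$\mathcal{A}$ misses a whole class of $G_\p$, and so
$\omega(\p)\ge f(\p)$. Theorem \ref{sieve} gives
\[
\sum_{\substack{x<\Nm(\p)\le2x\\ \p\notin B_2}}f(\p)\ll x\log^2x .
\]
The sum therefore has $O(y^2+y^{-1}x\log^2x)$ terms, and we take
$y=x^{1/3}$.
\end{proof}

\begin{prop}\label{descentideal}
There is an integer $A\ge2$ such that, whenever $\Nm(\fb)\ge2$, every
class of $G_\fb$ contains an integral ideal $\fr$ with
\begin{equation}\label{slowr}
\theta(\fr)<\theta(\fb),\qquad \theta(\fr)\le4,\qquad
\Nm(\fr)\le\Nm(\fb)^A .
\end{equation}
\end{prop}
\begin{proof}
If $\theta(\fb)=3$, we take $\fr=\OK$. If $\theta(\fb)=4$, we take the
prime of $B_1$ given by the definition of $B_2$. Otherwise
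$\theta(\fb)\ge5$. Let $x=\Nm(\fb)^A$, where $A\ge8A_0$. By Theorem
\ref{linnik}, the class contains at least $x^{7/8}/\log x$ primes of
norm at most $x$. Since $x\ge2^A$, Lemma \ref{exceptions} shows that one
of them is in $B_2$, provided that $A$ is large enough. We take it for
$\fr$.
\end{proof}

\begin{coro}[Slow Division]\label{slow}
The value $\theta(\beta)$ can be computed in time polynomial in
$\ell(\beta)$ and $\Nm(\beta)$. Suppose further that $\beta\nmid\alpha$,
that $\fb$ is the denominator of $\alpha/\beta$, and that $T$ is a
positive integer. In time polynomial in $\ell(\alpha)$, $\ell(\beta)$,
$\Nm(\fb)$ and $T$, one can compute $\rho\in\OK$ such that
\[
\rho\equiv\alpha\pmod\beta,\qquad \ell(\rho)\ge T,\qquad
(\rho)=\beta\fb^{-1}\fr,
\]
where $\fr$ is prime to $\fb$ and satisfies \eqref{slowr}. In
particular, $\theta(\rho)<\theta(\beta)$ and
$\Nm(\rho)\le\Nm(\beta)^A$, and the denominator of $\beta/\rho$ is
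$\fr$.
\end{coro}
\begin{proof}
In time polynomial in $X$, we can list small generators of all ideals of
norm at most $X$ and factor them by trial division. Modulo each of these
ideals, we can also list the image of the unit group, using fundamental
units with exponents between $0$ and $X$. Membership of $\p$ in $B_1$
and $B_2$ is thus decidable in time polynomial in $\Nm(\p)$. This proves
the first statement.

Let $\beta_0$ be a small generator of $\fb$. Then $\delta=\beta/\beta_0$
and $\alpha_0=\alpha/\delta$ are integers, and $\alpha_0$ is prime to
$\fb$. By Proposition \ref{descentideal} and an exhaustive search, we
find a small generator $\rho_0$ of an ideal $\fr$ satisfying
\eqref{slowr}, and a unit $w$ of length $O(\Nm(\fb))$, such that
$w\rho_0\equiv\alpha_0\pmod{\fb}$. Let $f\le\Nm(\fb)$ be the order of
$\varepsilon$ modulo $\fb$. We take
$\rho=\delta w\rho_0\varepsilon^{fi}$, where $i\ge0$ is least such that
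$\ell(\rho)\ge T$. By \eqref{eventually}, this $i$ is polynomially
bounded.
\end{proof}

\section{Berend's Theorem and Double Divisions}

One division need not lower the norm. Following Cooke \cite{Co}, we
therefore consider two divisions at a time, and we need to control the
lengths of both remainders. Our tool is the following theorem, which
Cerri \cite{Ce} applied to the unit group. We will enlarge the unit
group by a prime element, so that unit rank one is also covered.

\begin{theorem}[Berend {\cite[Theorem 2.1]{Be}}]\label{berend}
Let $\Sigma$ be a commutative semigroup of non-singular endomorphisms of
a torus $\R^d/\Z^d$. Suppose that
\begin{enumerate}[\upshape(a)]
\item for some element of $\Sigma$, the characteristic polynomials of
all of its positive powers are irreducible over $\Q$;
\item for each common eigenvector of $\Sigma$, some element of $\Sigma$
has an eigenvalue of absolute value greater than $1$ on it; and
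\item $\Sigma$ contains two multiplicatively independent elements.
\end{enumerate}
Then every closed proper subset $F$ of the torus with $\Sigma F\subset F$
is finite.
\end{theorem}

The next proof uses the size of the unit group modulo powers of one
prime. This idea goes back to the admissible primes of Clark and Murty
\cite{CM}, although we do not need the units to be surjective.

\begin{lemm}\label{double}
There are positive integers $q$ and $H$ with the following property. For
every $x\in K_\R$ with $\|qx\|\ge\tau$, there exist
$\gamma_1,\gamma_2\in\OK$ such that $y=x-\gamma_1$ and $z=1-\gamma_2y$
satisfy $\Nm(z)<1/4$ and
\[
H^{-1}<|\sigma y|<H,\qquad H^{-1}<|\sigma z|<H\qquad\text{for all }\sigma.
\]
\end{lemm}
\begin{proof}
Let $p$ be an odd prime that splits completely in $K$, and let
$\p=(\pi)$ lie above it. The completion of $\OK$ at $\p$ is $\Z_p$. Let
$a=v_\p(\varepsilon^{p-1}-1)$, which is finite and positive. Then
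$\varepsilon^{p-1}$ generates $1+p^a\Z_p$ topologically. Consequently,
modulo any power of $\p$, every element of $1+\p^a$ is congruent to
infinitely many units.

The semigroup $\Sigma=\{u\pi^i:u\in\OK^\times,\ i\ge0\}$ acts on the
torus $K_\R/\OK$, and its eigenvalues are given by the embeddings
$\sigma$. If $i\ge1$ and $M=\Q(\pi^i)$, then $\p$ is the only prime of
$K$ above $\p\cap M$. As $p$ splits completely, this forces $M=K$, and
condition (a) of Theorem \ref{berend} holds. The units
$\varepsilon_\sigma$ give (b), and the pair $\pi,\varepsilon$ gives (c).

Let $\Omega$ be the image in the torus of the non-empty open set
\[
\left\{\pi^{-a}(1+\eta):\eta\in K_\R,\
0<|\sigma\eta|<\tfrac12\text{ for all }\sigma\right\},
\]
and let $F$ be the set of points whose $\Sigma$-orbit misses $\Omega$.
The set $F$ is closed, proper and $\Sigma$-invariant, so it is finite.
Each of its points is killed by some non-zero difference
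$\pi^i-\pi^{i'}$, so there is a positive integer $q$ that kills all of
$F$.

Suppose that $\|qx\|\ge\tau$. The image of $x$ is not in $F$, so
\[
\kappa x=1+\pi^a\gamma+\eta
\]
for some $\kappa=u\pi^{i+a}$, some $\gamma\in\OK$, and some $\eta$ as
above. There are infinitely many units
$v\equiv1+\pi^a\gamma\pmod\kappa$, and we choose one with
$\sigma v\ne-\sigma\eta$ for all $\sigma$. The elements
\[
\gamma_1=\frac{1+\pi^a\gamma-v}{\kappa},\qquad \gamma_2=\frac\kappa v
\]
are integers, and they give $y=(v+\eta)/\kappa$ and $z=-\eta/v$. None of
the $\sigma y$ or $\sigma z$ is zero, and $\Nm(z)=\Nm(\eta)<1/4$.

The required inequalities thus hold at $x$ for some $H$ depending on
$x$. They are strict, so they hold with the same $\gamma_1$, $\gamma_2$
and $H$ in a neighborhood of $x$. Translating $x$ by an integer only
changes $\gamma_1$. Since $\{x:\|qx\|\ge\tau\}$ is compact modulo $\OK$,
a single $H$ suffices.
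\end{proof}

\begin{prop}\label{pair}
There is a positive integer $c$ with the following property. Suppose
that $\alpha,\beta\in\OK$, that $\beta\ne0$, that the denominator of
$\alpha/\beta$ does not divide $q$, and that $t\ge\ell(\beta)$. Then
there exist non-zero integers
\[
\rho\equiv\alpha\pmod\beta,\qquad \rho'\equiv\beta\pmod\rho,
\]
and a unit $u$ with $\ell(u),\ell(u^{-1})\le ct$, such that
\begin{align}
&|u\rho/\beta|\le H, && |u^{-1}\rho'/\rho|\le H^2,\label{bounded}\\
&H^{-d}\le\Nm(\rho/\beta)\le H^d, && \Nm(\rho')\le\Nm(\beta)/4,
\label{norms}\\
&|\ell(\rho)-t|\le c\lambda(\beta), && |\ell(\rho')-\ell(\beta)|\le c.
\label{sizes}
\end{align}
\end{prop}
\begin{proof}
By Lemma \ref{target}, there is a unit $u_1$ with $\ell(u_1)\ll t$ and
$\ell(\beta/u_1)=t+O(1)$. The element $qu_1\alpha/\beta$ is not an
integer. By Lemma \ref{escape}, there is a unit $u_2$ with
$\ell(u_2)\ll\lambda(\beta)\ll t$ such that $u=u_1u_2$ and
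$x=u\alpha/\beta$ satisfy $\|qx\|\ge\tau$. We apply Lemma \ref{double}
to $x$ and put
\[
\rho=\frac{\beta y}{u}=\alpha-\frac{\gamma_1}{u}\beta,\qquad
\rho'=\beta z=\beta-\gamma_2u\rho .
\]
Then $u\rho/\beta=y$ and $u^{-1}\rho'/\rho=z/y$, and \eqref{bounded} and
\eqref{norms} follow. For \eqref{sizes}, we apply \eqref{lengths} to the
equations $\rho=(\beta/u_1)(y/u_2)$ and $\rho'=\beta z$.
\end{proof}

\section{The Euclidean Function}

We first fix some constants. Let $\D$ be the smallest set of ideals that
contains the divisors of $q$ and that contains, along with any $\fb$,
every $\fr$ satisfying \eqref{slowr}. Each $\fb$ gives finitely many
$\fr$, all with smaller $\theta$, so $\D$ is finite. We choose positive
integers $k$, $L$, $s$, $\Lambda$, in that order, such that
\begin{gather*}
2^k\ge H^{2d},\qquad 2^k\ge\max_{\fb\in\D}\Nm(\fb),\qquad L=4k+2,\\
s\ge2k+L,\qquad 2^s>2Lc(4c_0+k),\qquad \Lambda=2^{s+1}c.
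\end{gather*}

In Proposition \ref{pair}, we want $\psi(\rho)$ to lie strictly between
$\psi(\rho')$ and $\psi(\beta)$. We can prescribe the length of $\rho$
quite accurately, but its norm only up to a factor $2^k$. We therefore
let the leading digits of the length record a correction to $\psi$.

\begin{defi}
The intervals
\[
I(e,j)=\left[2^e\Bigl(1+\frac jL\Bigr),\,
2^e\Bigl(1+\frac{j+1}L\Bigr)\right),\qquad e\ge0,\quad 0\le j<L,
\]
partition $[1,\infty)$. For non-zero $\beta\in\OK$, we define $e(\beta)$
and $j(\beta)$ by $\ell(\beta)\in I(e(\beta),j(\beta))$, and we put
\[
\nu(\beta)=\lfloor\lg\Nm(\beta)\rfloor,\qquad
m(\beta)=2\nu(\beta)-e(\beta).
\]
If $j(\beta)=0$, let $\mu(\beta)=m(\beta)$. If $j(\beta)\ne0$, let
$\mu(\beta)$ be the least integer that is at least $m(\beta)$ and is
congruent to $j(\beta)$ modulo $L-1$.
\end{defi}

\begin{defi}
A non-zero $\beta\in\OK$ is \emph{long} if $\ell(\beta)\ge\Nm(\beta)$,
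and \emph{short} otherwise. We define
\[
\psi(\beta)=
\begin{cases}
0&\text{if }\beta=0,\\
1+\theta(\beta)&\text{if $\beta$ is long},\\
(5k+12)\,\mu(\beta)&\text{if $\beta$ is short}.
\end{cases}
\]
\end{defi}

If $\beta$ is short, then $e(\beta)\le\nu(\beta)$ and $\nu(\beta)\ge1$,
so that
\begin{equation}\label{mu}
1\le\nu(\beta)\le m(\beta)\le\mu(\beta)\le m(\beta)+L-2 .
\end{equation}
Thus $\psi$ takes values in $\N$ and vanishes only at $0$. It can be
computed in polynomial time. This is clear for short elements, and it
follows from Corollary \ref{slow} for long ones.

\begin{lemm}\label{descent}
Suppose that $\beta$ is short, that $\rho\in\OK$ is non-zero, and that
$\Nm(\rho)\le2^k\Nm(\beta)$. If $\rho$ is long, or if
$e(\rho)\ge e(\beta)+s$, then $\psi(\rho)<\psi(\beta)$.
\end{lemm}
\begin{proof}
If $\rho$ is long, then by \eqref{mu},
\[
\psi(\rho)\le1+5(\nu(\beta)+1+k)\le(5k+11)\,\nu(\beta)<\psi(\beta).
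\]
If $\rho$ is short and $e(\rho)\ge e(\beta)+s$, then
$m(\rho)\le m(\beta)+2k-s\le m(\beta)-L$. It follows from \eqref{mu}
that $\mu(\rho)<\mu(\beta)$.
\end{proof}

\subsection{The Division Rules}

\begin{defi}
A \emph{candidate} for $(\alpha,\beta)$ is a non-zero
$\rho\equiv\alpha\pmod\beta$ such that $|u\rho/\beta|\le H^2$ for some
unit $u$ with $\ell(u)\le\Lambda(\ell(\alpha)+\ell(\beta))$. A candidate
$\rho$ is \emph{closing} if
\[
\psi(\rho)<\psi(\beta),\qquad \Nm(\rho)\le\Nm(\alpha)/4,\qquad
|\ell(\rho)-\ell(\alpha)|\le c.
\]
\end{defi}

Every candidate satisfies $\Nm(\rho)\le2^k\Nm(\beta)$. For a given $u$,
the element $u\rho/\beta$ is one of the $O(1)$ points of
$u\alpha/\beta+\OK$ in a fixed bounded set. The candidates can therefore
be listed in polynomial time.

\begin{defi}
A non-zero $\beta\in\OK$ is \emph{safe} if
\[
[\ell(\beta)-c\lambda(\beta),\ \ell(\beta)+c\lambda(\beta)]
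\subset I(e(\beta),0).
\]
\end{defi}

We can now define $\rho=\rem(\alpha,\beta)$. If $\beta\mid\alpha$, then
$\rho=0$. Otherwise we use the first of the following rules that
applies. If a rule allows several candidates, we take the first one on
the list.

\begin{description}
\item[Rule 1.] If $\beta$ is long, or if the denominator of
$\alpha/\beta$ is in $\D$, take $\rho$ from Corollary \ref{slow} with
$T=2^s\ell(\beta)^A$.
\item[Rule 2.] If $j(\alpha)=0$ and $j(\beta)\ne0$, take a closing
candidate, if there is one.
\item[Rule 3.] If $j(\beta)=0$, take a candidate $\rho$, if there is
one, such that
\[
\psi(\rho)<\psi(\beta),\qquad e(\rho)=e(\beta)+2k+1,\qquad j(\rho)\ne0,
\]
and such that either $\rho$ is long or $(\beta,\rho)$ has a closing
candidate.
\item[Rule 4.] Take a safe candidate $\rho$ with $e(\rho)=e(\beta)+s$.
\end{description}

\begin{lemm}\label{rule4}
If $\beta$ is short and the denominator of $\alpha/\beta$ is not in
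$\D$, then there is a candidate of the kind required by Rule 4.
\end{lemm}
\begin{proof}
Let $e=e(\beta)$, and let $t$ be the midpoint of $I(e+s,0)$. Then
$\ell(\beta)\le t\le2^{s+1}\ell(\beta)$, so the element $\rho$ given by
Proposition \ref{pair} is a candidate. By \eqref{lengths}, \eqref{norms}
and \eqref{sizes},
\[
|\ell(\rho)-t|+c\lambda(\rho)\le c\,(2\lambda(\beta)+k)
\le c\,(4c_0+k)2^e<\frac{2^{e+s}}{2L}.
\]
The right-hand side is half the length of $I(e+s,0)$. We conclude that
$\rho$ is safe and that $e(\rho)=e+s$.
\end{proof}

\begin{lemm}\label{rule3}
If $\beta$ is short and safe, and the denominator of $\alpha/\beta$ is
not in $\D$, then $\rem(\alpha,\beta)$ is given by Rule 3.
\end{lemm}
\begin{proof}
We have $j(\beta)=0$, so neither Rule 1 nor Rule 2 applies. Let
$e=e(\beta)$, and choose $j$ with
\[
1\le j\le L-1,\qquad j\equiv m(\beta)-1\pmod{L-1}.
\]
Let $t$ be the midpoint of $I(e+2k+1,j)$, and take $\rho$ and $\rho'$
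from Proposition \ref{pair}. Again
$\ell(\beta)\le t\le2^{s+1}\ell(\beta)$. By \eqref{bounded}, $\rho$ is a
candidate for $(\alpha,\beta)$ and $\rho'$ is a candidate for
$(\beta,\rho)$. Since $\beta$ is safe, we have
$c\lambda(\beta)<2^e/(2L)$. It follows from \eqref{sizes} that
$e(\rho)=e+2k+1$ and $j(\rho)=j$.

If $\rho$ is long, then $\psi(\rho)<\psi(\beta)$ by Lemma \ref{descent},
and we are done. Suppose that $\rho$ is short. By \eqref{norms}, we have
$|\nu(\rho)-\nu(\beta)|\le k$, and therefore
\[
m(\beta)-1-4k\le m(\rho)\le m(\beta)-1 .
\]
As $L-1=4k+1$, the choice of $j$ gives
\[
\mu(\rho)=m(\beta)-1=\mu(\beta)-1,
\]
so that $\psi(\rho)<\psi(\beta)$.

It remains to show that $\rho'$ is closing. In view of \eqref{norms} and
\eqref{sizes}, we need only check that $\psi(\rho')<\psi(\rho)$. If
$\rho'$ is long, this follows from Lemma \ref{descent}, because
$\Nm(\rho')\le\Nm(\beta)\le2^k\Nm(\rho)$. Suppose that $\rho'$ is short.
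As $\beta$ is safe and $|\ell(\rho')-\ell(\beta)|\le c$, we have
$\ell(\rho')\in I(e,0)$. We also have $\nu(\rho')\le\nu(\beta)-2$. Hence
\[
\mu(\rho')=2\nu(\rho')-e\le m(\beta)-4<\mu(\rho). \qedhere
\]
\end{proof}

\begin{lemm}\label{stay}
If $\beta$ is safe, then so is every closing candidate $\rho'$ for a
pair $(\beta,\rho)$.
\end{lemm}
\begin{proof}
We have $\lambda(\rho')\le\lambda(\beta)-2$ and
$|\ell(\rho')-\ell(\beta)|\le c$. The interval of radius
$c\lambda(\rho')$ about $\ell(\rho')$ is therefore contained in the
interval of radius $c\lambda(\beta)$ about $\ell(\beta)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
By Lemma \ref{rule4}, one of the four rules always applies when
$\beta\nmid\alpha$, so $\rem$ is well defined.

(i) The congruence holds by construction. The inequality
$\psi(\rho)<\psi(\beta)$ is part of Rules 2 and 3, and for Rule 4 it
follows from Lemma \ref{descent}. Suppose that Rule 1 is used, and let
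$\fb$ and $\fr$ be as in Corollary \ref{slow}. If $\beta$ is long, then
\[
\ell(\rho)\ge\ell(\beta)^A\ge\Nm(\beta)^A\ge\Nm(\rho).
\]
So $\rho$ is long, and $\psi(\rho)=1+\theta(\rho)<\psi(\beta)$. If
$\beta$ is short, then $\fb\in\D$, and hence $\fr\in\D$. This gives
$\Nm(\rho)\le2^k\Nm(\beta)$. Since $\ell(\rho)\ge2^s\ell(\beta)$, we
also have $e(\rho)\ge e(\beta)+s$, and Lemma \ref{descent} applies.

(ii) We have already dealt with $\psi$. In Rule 1, we have
$\Nm(\fb)\le\max(\ell(\beta),2^k)$, and $T$ is polynomial in
$\ell(\beta)$. The rule therefore takes polynomial time by Corollary
\ref{slow}. The other rules only require us to list the candidates
$\rho$ for $(\alpha,\beta)$, to list the candidates for each pair
$(\beta,\rho)$, and to test conditions on their norms, lengths and
values of $\psi$.

(iii) Suppose first that Rule 1 is used for a pair $(\alpha,\beta)$ and
gives $\rho$. The denominator of $\beta/\rho$ is $\fr$, and we saw in
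(i) that either $\rho$ is long or $\fr\in\D$. Rule 1 is therefore used
at every later step, until the division is exact. By \eqref{slowr}, the
values of $\theta$ at the successive denominators $\fr$ are strictly
decreasing, and they lie in $\{4,3,0\}$. The value $0$ means that the
next division is exact. We conclude that Rule 1 is used at most three
times, and only for the last non-zero remainders.

Now consider the divisions that come before these. A use of Rule 3 is
followed by a use of Rule 2, unless this part of the algorithm ends. We
call such a pair of divisions a \emph{round}. A round replaces a divisor
$\beta'$ by a divisor $\beta''$ with
\[
\Nm(\beta'')\le\Nm(\beta')/4,\qquad \ell(\beta'')\le\ell(\beta')+c,
\]
and the remainder between them has length at most
$2^{2k+2}\ell(\beta')$. A run of consecutive rounds starting from
$\beta'$, the last of which may be incomplete, therefore has
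$O(\ell(\beta'))$ divisions, and all of its remainders have length
$O(\ell(\beta'))$.

Rule 2 cannot follow Rule 2, since the dividend then has $j\ne0$. Nor
can it follow Rule 4, since the divisor then has $j=0$. Apart from the
very first division, Rule 2 thus occurs only at the end of a round.

Rule 4 produces a safe divisor. By Lemma \ref{rule3}, a safe divisor
starts a round, unless this part of the algorithm has ended. By Lemma
\ref{stay}, that round ends with another safe divisor. Hence Rule 4 is
used at most once.

The whole algorithm therefore consists of the following stages, some of
which may be absent: one use of Rule 2, a run of rounds, one use of Rule
4, a second run of rounds, at most three uses of Rule 1, and an exact
division. The first stage gives a remainder of length at most
$\ell(\alpha)+c$, and Rule 4 multiplies the length by at most $2^{s+1}$.
So there are $O(n)$ divisions, and every remainder that does not come
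from Rule 1 has length $O(n)$. By (ii), the at most three remainders
that do come from Rule 1 have length polynomial in $n$, and the total
running time is polynomial in $n$.
\end{proof}

\end{document}
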